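\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\DeclareMathOperator{\dom}{dom}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{font=\normalfont}

\subjclass[2020]{37A55 (primary), 37B10, 46L55 (secondary)}
\keywords{Conjugacy, Deaconu--Renault system, coboundary, groupoid, C*-algebra}

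\begin{document}

\title[Conjugacy of local homeomorphisms via coboundaries]{Conjugacy of local homeomorphisms via coboundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armstrong, Brix, Carlsen, and Eilers showed that a partially defined local homeomorphism is determined up to conjugacy by its groupoid together with a family of cocycles, and also by its C*-algebra together with the corresponding family of actions. We give a short direct proof of their theorem. One telescoping sum replaces the analysis of periodic points, and groupoid reconstruction is not used. For reduced C*-algebras the proof requires no countability assumption.
\end{abstract}

\maketitle

\section{Introduction}

A C*-algebra built from a dynamical system usually forgets much of the dynamics. A recurring problem, going back at least to Cuntz and Krieger \cite{CK80}, is to find additional structure on the algebra that restores the lost information.

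We consider this problem for \emph{Deaconu--Renault systems} \cite{D95, Renault2000}, that is, for local homeomorphisms between open subsets of a locally compact Hausdorff space. Each such system has an \'etale groupoid and hence a C*-algebra. Homeomorphisms give crossed products by $\Z$, one-sided shifts of finite type give Cuntz--Krieger algebras, and shifts on boundary-path spaces give graph C*-algebras. Every continuous real function on the space determines a cocycle on the groupoid and a \emph{weighted action} on the algebra.

For irreducible shifts of finite type, Matsumoto \cite{Matsumoto2017} showed that the diagonal subalgebra and the gauge action determine the system up to eventual conjugacy. Brix and Carlsen \cite{BC20} showed that this relation is strictly weaker than conjugacy, and characterised conjugacy by means of a completely positive map. Matsumoto \cite{Matsumoto2022} then characterised it by diagonal-preserving isomorphisms that intertwine all actions with integer-valued weights. Armstrong, Brix, Carlsen, and Eilers \cite[Theorem~3.1]{ABCE} extended this to all second-countable Deaconu--Renault systems, using real weights. They do not assume that the isomorphism preserves the diagonal, and they allow the weights to be matched by an arbitrary homeomorphism.

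The proof in \cite{ABCE}, which is the only one we know in this generality, has two substantial steps. (Our numbering and comparisons refer to the arXiv version of May 2021.) The first turns the C*-isomorphism into a groupoid isomorphism. It uses the coactions and extended Weyl groupoids of Carlsen, Ruiz, Sims, and Tomforde \cite{CRST}, which build on the reconstruction theory of Kumjian \cite{Kumjian} and Renault \cite{Renault2008}. The second obtains an eventual conjugacy from \cite[Theorem~8.10]{CRST} and shows that its lag is zero. Here aperiodic, periodic, and eventually periodic points are treated separately, the last by an induction with two further cases.

In this paper we prove the full theorem (Theorem~\ref{thm:main}) without either step. The cocycle of a coboundary $u-u\circ\sigma$ takes the value $u(x)-u(y)$ on every arrow from $y$ to $x$. Taking $u=1_{\{x\}}-1_{\{y\}}$, we find that if the cocycle values of such an arrow are given by evaluation at a point, then $y$ is $x$ or $\sigma(x)$ (Lemma~\ref{lem:telescope}). Applied to a map and to its inverse, this gives a criterion for conjugacy (Lemma~\ref{lem:criterion}). The criterion asks for just one arrow for each point, and these arrows need not be chosen continuously or multiplicatively. So no groupoid has to be reconstructed. We only need the basic fact that elements of a reduced groupoid C*-algebra are functions on the groupoid.

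Several ingredients come from earlier work. The coboundary identity is classical. Testing orbit sums against functions prescribed on a finite set appears in \cite{Matsumoto2022} and \cite[Lemma~3.7]{ABCE}. The description of the diagonal as a joint fixed-point algebra is \cite[Lemma~3.9]{ABCE}, which we reprove. The idea of evaluating the image of a function supported on a bisection at an arrow where it is nonzero comes from the proof of \cite[Lemma~3.10]{ABCE}, where the arrow is supplied by reconstruction. Reading off a source from multiplication by diagonal elements is familiar from \cite{Kumjian, Renault2008}. Our contribution is the coboundary test, the resulting criterion, and the observation that the criterion can be checked directly in the C*-algebra.

Section~\ref{sec:prelim} fixes notation and states the standard facts that we use. In Section~\ref{sec:main} we state the theorem and prove it in three propositions, which concern function algebras, groupoids, and groupoid C*-algebras, respectively.

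\section{Preliminaries} \label{sec:prelim}

Throughout, $\N=\{0,1,2,\dotsc\}$, and $1_A$ is the indicator function of a set $A$. If $U$ is an open subset of a locally compact Hausdorff space $\X$, we regard $C_c(U)$ as a subset of $C_0(\X)$ by extending functions by zero. Groupoid isomorphisms are understood to be homeomorphisms.

\subsection{Deaconu--Renault systems}

Let $\X$ be a locally compact Hausdorff space and let $\sigma_\X\colon\dom(\sigma_\X)\to\X$ be a local homeomorphism defined on an open subset of $\X$. We call $(\X,\sigma_\X)$ a \emph{Deaconu--Renault system}. A \emph{conjugacy} from $(\X,\sigma_\X)$ to $(\Y,\sigma_\Y)$ is a homeomorphism $k\colon\X\to\Y$ such that $k(\dom(\sigma_\X))=\dom(\sigma_\Y)$ and $k\circ\sigma_\X=\sigma_\Y\circ k$ on $\dom(\sigma_\X)$.

For any function $u$ on $\X$, any $f\in C_c(\dom(\sigma_\X))$, and $x\in\X$, put
\[
(\sigma_\X)^*(u)(x)\coloneqq
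\begin{cases}
u(\sigma_\X(x)) & \text{if } x\in\dom(\sigma_\X),\\
0 & \text{otherwise,}
\end{cases}
\qquad
(\sigma_\X)_*(f)(x)\coloneqq\sum_{z\in\sigma_\X^{-1}(x)}f(z).
\]
By Gelfand duality, every $*$-isomorphism $\varphi\colon C_0(\X)\to C_0(\Y)$ is given by $\varphi(f)=f\circ k^{-1}$ for a unique homeomorphism $k\colon\X\to\Y$, and we say that $\varphi$ is \emph{induced} by $k$. Since $(\sigma_\X)^*$ need not preserve continuity, we use the same formula to apply $\varphi$ to arbitrary functions on $\X$.

\subsection{Deaconu--Renault groupoids}

The groupoid of $(\X,\sigma_\X)$ is
\[
\G_\X\coloneqq\{(x,m-n,y) : m,n\in\N,\ x\in\dom(\sigma_\X^m),\ y\in\dom(\sigma_\X^n),\ \sigma_\X^m(x)=\sigma_\X^n(y)\}.
\]
An arrow $\eta=(x,p,y)$ has range $r(\eta)=x$ and source $s(\eta)=y$, the product is $(x,p,y)(y,q,z)=(x,p+q,z)$, and we identify $x\in\X$ with the unit $(x,0,x)$. The sets
\[
Z(U,m,n,V)\coloneqq\{(x,m-n,y) : x\in U,\ y\in V,\ \sigma_\X^m(x)=\sigma_\X^n(y)\},
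\]
with $U\subseteq\dom(\sigma_\X^m)$ and $V\subseteq\dom(\sigma_\X^n)$ open, are a basis for a topology that makes $\G_\X$ a locally compact Hausdorff \'etale groupoid \cite{Renault2000}. The unit space $\X$ is open and closed, and
\[
\varepsilon(x)\coloneqq(x,1,\sigma_\X(x))
\]
defines a homeomorphism of $\dom(\sigma_\X)$ onto the open set $Z(\dom(\sigma_\X),1,0,\X)$. An isomorphism $\psi\colon\G_\X\to\G_\Y$ restricts to a homeomorphism $\psi^{(0)}\colon\X\to\Y$.

Every function $g\colon\X\to\R$, continuous or not, defines a cocycle $c_g\colon\G_\X\to\R$ by
\begin{equation} \label{eq:cocycle}
c_g(x,m-n,y)\coloneqq\sum_{l=0}^{m-1}g(\sigma_\X^l(x))-\sum_{l=0}^{n-1}g(\sigma_\X^l(y)),
\qquad\text{where } \sigma_\X^m(x)=\sigma_\X^n(y).
\end{equation}
This is well defined, because increasing $m$ and $n$ by the same amount adds the same terms to both sums. It is continuous if $g$ is. For a fixed arrow, \eqref{eq:cocycle} involves the values of $g$ at only finitely many points, all of which lie in $\dom(\sigma_\X)$. For all $g,u\colon\X\to\R$ we have
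\begin{equation} \label{eq:three}
c_1(x,p,y)=p,\qquad c_g(\varepsilon(x))=g(x),\qquad c_{u-(\sigma_\X)^*(u)}(x,p,y)=u(x)-u(y).
\end{equation}
The last identity holds because the two sums in \eqref{eq:cocycle} telescope to $u(x)-u(\sigma_\X^m(x))$ and $u(y)-u(\sigma_\X^n(y))$.

\subsection{Deaconu--Renault C*-algebras}

The space $C_c(\G_\X)$ is a $*$-algebra with $(ab)(\eta)=\sum_{\alpha\beta=\eta}a(\alpha)b(\beta)$ and $a^*(\eta)=\overline{a(\eta^{-1})}$. For each $x\in\X$, left convolution gives a representation $\lambda_x$ on $\ell^2(s^{-1}(x))$. We write $C^*(\G_\X)$ for the reduced C*-algebra, which is the completion in the norm $\sup_x\|\lambda_x(\cdot)\|$. It contains $C_0(\X)$ as the \emph{diagonal subalgebra}. If $\X$ is second-countable, then $\G_\X$ is amenable and its full and reduced C*-algebras coincide \cite{Renault2000}, so this is the algebra of \cite{ABCE}.

For $g\in C(\X,\R)$ and $t\in\R$, pointwise multiplication by $e^{itc_g}$ is an automorphism of $C_c(\G_\X)$. It is implemented by a diagonal unitary in each $\lambda_x$, so it extends to an automorphism $\gamma_t^{\X,g}$ of $C^*(\G_\X)$. We call $\gamma^{\X,g}$ the \emph{weighted action} of $g$.

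We use the following standard fact about locally compact Hausdorff \'etale groupoids (\cite[Proposition~II.4.2]{Renault1980}; see also \cite[Proposition~9.3.3]{Sims}):
\begin{quote}
\emph{The formula $j(a)(\eta)\coloneqq\langle\lambda_{s(\eta)}(a)\delta_{s(\eta)},\delta_\eta\rangle$ defines an injective, norm-decreasing linear map $j\colon C^*(\G_\X)\to C_0(\G_\X)$ that is the identity on $C_c(\G_\X)$.}
\end{quote}
No countability is involved: $j$ is injective because $\langle\lambda_x(a)\delta_\alpha,\delta_\beta\rangle=j(a)(\beta\alpha^{-1})$ for all $\alpha,\beta\in s^{-1}(x)$. We write $a(\eta)$ for $j(a)(\eta)$. For $a\in C^*(\G_\X)$, $f\in C_0(\X)$, and $\eta=(x,p,y)$, the identities
\begin{equation} \label{eq:pointwise}
(fa)(\eta)=f(x)a(\eta),\qquad (af)(\eta)=a(\eta)f(y),\qquad \gamma_t^{\X,g}(a)(\eta)=e^{itc_g(\eta)}a(\eta)
\end{equation}
and $a^*(\eta)=\overline{a(\eta^{-1})}$ follow by continuity from the compactly supported case. The definition of $j$ then gives
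\begin{equation} \label{eq:square}
(aa^*)(x)=\|\lambda_x(a^*)\delta_x\|^2=\sum_{r(\eta)=x}|a(\eta)|^2\qquad\text{for } x\in\X.
\end{equation}

\section{Characterising conjugacy via coboundaries} \label{sec:main}

Fix Deaconu--Renault systems $(\X,\sigma_\X)$ and $(\Y,\sigma_\Y)$. When they are second-countable, the following is \cite[Theorem~3.1]{ABCE}.

\begin{theorem} \label{thm:main}
Statements \textup{(1)--(4)} below are equivalent. Within each of \textup{(2)}, \textup{(3)}, and \textup{(4)}, the listed conditions are equivalent for any given isomorphism.
\begin{enumerate}[label=(\arabic*)]
\item There is a conjugacy from $(\X,\sigma_\X)$ to $(\Y,\sigma_\Y)$.

\item Some $*$-isomorphism $\varphi\colon C_0(\X)\to C_0(\Y)$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $\varphi$ is induced by a conjugacy;
\item $\varphi\big((\sigma_\X)^*(f)g\big)=(\sigma_\Y)^*(\varphi(f))\,\varphi(g)$ for all $f,g\in C_0(\X)$;
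\item $\varphi$ maps $C_c(\dom(\sigma_\X))$ onto $C_c(\dom(\sigma_\Y))$, and $\varphi\circ(\sigma_\X)_*=(\sigma_\Y)_*\circ\varphi$ on $C_c(\dom(\sigma_\X))$.
\end{enumerate}

\item Some groupoid isomorphism $\psi\colon\G_\X\to\G_\Y$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item for some conjugacy $k$, we have $\psi(x,p,y)=(k(x),p,k(y))$ on $\G_\X$;
\item $c_{g\circ\psi^{(0)}}=c_g\circ\psi$ for all $g\in C(\Y,\R)$;
\item for some homeomorphism $h\colon\X\to\Y$, we have $c_{g\circ h}=c_g\circ\psi$ for all $g\in C(\Y,\R)$.
\end{enumerate}

\item Some $*$-isomorphism $\varphi\colon C^*(\G_\X)\to C^*(\G_\Y)$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $\varphi$ restricts to an isomorphism $C_0(\X)\to C_0(\Y)$ induced by a conjugacy $k$, and $\varphi\circ\gamma_t^{\X,g\circ k}=\gamma_t^{\Y,g}\circ\varphi$ for all $t\in\R$ and $g\in C(\Y,\R)$;
\item for some homeomorphism $h\colon\X\to\Y$, we have $\varphi\circ\gamma_t^{\X,g\circ h}=\gamma_t^{\Y,g}\circ\varphi$ for all $t\in\R$ and $g\in C(\Y,\R)$.
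\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Each condition (i) implies (1). So it suffices to show, for each of (2), (3), and (4), that a conjugacy gives an isomorphism satisfying (i), and that the listed conditions are equivalent. We do this in Propositions~\ref{prop:functions}, \ref{prop:groupoids}, and~\ref{prop:algebras}. Coefficient groups other than $\R$ are treated in Corollary~\ref{cor:separating}.

One may also read (2)(ii) as an equality of partially defined functions, without extending by zero. That version follows from (2)(i) and implies ours, so the theorem covers it too.
\end{remark}

We begin with the function algebras. This part is elementary, as it is in \cite{ABCE}.

\begin{proposition} \label{prop:functions}
Let $\varphi\colon C_0(\X)\to C_0(\Y)$ be the $*$-isomorphism induced by a homeomorphism $k\colon\X\to\Y$. Each of conditions \textup{(2)(ii)} and \textup{(2)(iii)} holds if and only if $k$ is a conjugacy.
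\end{proposition}

\begin{proof}
Put $\tau\coloneqq k^{-1}\circ\sigma_\Y\circ k$, with domain $k^{-1}(\dom(\sigma_\Y))$, so that $k$ is a conjugacy if and only if $\sigma_\X=\tau$. After applying $\varphi^{-1}$, condition (ii) says that $(\sigma_\X)^*=\tau^*$ on $C_0(\X)$, and condition (iii) says that $\dom(\sigma_\X)=\dom(\tau)$ and $(\sigma_\X)_*=\tau_*$. Both hold if $\sigma_\X=\tau$.

The functional $f\mapsto\tau^*(f)(x)$ on $C_0(\X)$ is evaluation at $\tau(x)$ if $x\in\dom(\tau)$ and is zero otherwise, and likewise for $\sigma_\X$. Point evaluations are nonzero and pairwise distinct, so (ii) implies that $\sigma_\X=\tau$.

Assume (iii), and suppose that $\tau(x)\ne\sigma_\X(x)$ for some $x$ in the common domain. Choose a continuous $f\geq0$ with $f(x)=1$ and with compact support in the open set $\{z\in\dom(\tau):\tau(z)\ne\sigma_\X(x)\}$. At the point $\sigma_\X(x)$ we have $(\sigma_\X)_*(f)\geq1$ and $\tau_*(f)=0$, a contradiction.
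\end{proof}

The rest of the theorem depends on the following lemma.

\begin{lemma} \label{lem:telescope}
Let $\eta=(x,p,y)\in\G_\X$.
\begin{enumerate}[label=(\alph*)]
\item If $c_g(\eta)=0$ for all $g\in C(\X,\R)$, then $\eta$ is a unit.
\item If there is $z\in\X$ such that $c_g(\eta)=g(z)$ for all $g\in C(\X,\R)$, then $p=1$, $x\in\dom(\sigma_\X)$, and $y\in\{x,\sigma_\X(x)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each hypothesis involves only the values of $g$ on a fixed finite set, and by Urysohn's lemma a continuous function can take any prescribed values there. The hypothesis therefore holds for every function $g\colon\X\to\R$. Taking $g=1$ gives $p=0$ in (a), and gives $p=1$, and hence $x\in\dom(\sigma_\X)$, in (b). If $x=y$, we are done.

If $x\ne y$, put $u\coloneqq1_{\{x\}}-1_{\{y\}}$ and $g\coloneqq u-(\sigma_\X)^*(u)$. Then $c_g(\eta)=2$ by \eqref{eq:three}. This is impossible in (a). In (b) it gives $u(z)-(\sigma_\X)^*(u)(z)=2$, which forces $u(z)=1$ and $(\sigma_\X)^*(u)(z)=-1$. Thus $z=x$ and $\sigma_\X(x)=y$.
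\end{proof}

\begin{example}
The alternative $y=x$ in (b) cannot be dropped. If $\X=\{x,z\}$ has two points and $\sigma_\X$ maps both to $z$, then $c_g(x,1,x)=g(z)$ for all $g$, although $\sigma_\X(x)\ne x$.
\end{example}

We deal with this alternative by applying the lemma in both systems.

\begin{definition} \label{def:compatible}
A pair $(h,k)$ of homeomorphisms from $\X$ to $\Y$ is \emph{compatible} if for each $x\in\dom(\sigma_\X)$ there is an arrow $\eta\in\G_\Y$ with
\begin{equation} \label{eq:compatible}
r(\eta)=k(x),\qquad s(\eta)=k(\sigma_\X(x)),\qquad c_g(\eta)=g(h(x))\ \text{ for all } g\in C(\Y,\R).
\end{equation}
\end{definition}

\begin{lemma} \label{lem:criterion}
If $(h,k)$ and $(h^{-1},k^{-1})$ are both compatible, then $k$ is a conjugacy and $h=k$ on $\dom(\sigma_\X)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:telescope}(b), applied to the arrows provided by the two pairs, shows that $k$ maps $\dom(\sigma_\X)$ into $\dom(\sigma_\Y)$ and that $k^{-1}$ maps $\dom(\sigma_\Y)$ into $\dom(\sigma_\X)$. Fix $x\in\dom(\sigma_\X)$. The same lemma, for the first pair at $x$ and the second pair at $k(x)$, gives
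\[
k(\sigma_\X(x))\in\{k(x),\,\sigma_\Y(k(x))\}
\qquad\text{and}\qquad
\sigma_\Y(k(x))\in\{k(x),\,k(\sigma_\X(x))\}.
\]
If $k(\sigma_\X(x))$ and $\sigma_\Y(k(x))$ were different, both would equal $k(x)$, which is absurd. So $k$ is a conjugacy.

The arrow $\eta$ in \eqref{eq:compatible} has middle coordinate $1$, so it must be $\varepsilon(k(x))$. Hence $g(h(x))=c_g(\eta)=g(k(x))$ for all $g\in C(\Y,\R)$, and $h(x)=k(x)$.
\end{proof}

We can now prove the groupoid part of the theorem.

\begin{proposition} \label{prop:groupoids}
If $k\colon\X\to\Y$ is a conjugacy, then $\psi_k(x,p,y)\coloneqq(k(x),p,k(y))$ defines an isomorphism $\G_\X\to\G_\Y$. Conditions \textup{(3)(i)--(iii)} are equivalent for every isomorphism $\psi\colon\G_\X\to\G_\Y$.
\end{proposition}

\begin{proof}
The map $\psi_k$ is a bijective homomorphism that takes each basic open set $Z(U,m,n,V)$ onto $Z(k(U),m,n,k(V))$, and $c_{g\circ k}=c_g\circ\psi_k$ by \eqref{eq:cocycle}. This proves the first claim and (i)$\implies$(ii). For (ii)$\implies$(iii), take $h=\psi^{(0)}$.

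Assume (iii), and put $k\coloneqq\psi^{(0)}$. Taking $g=1$ shows that $\psi(x,p,y)=(k(x),p,k(y))$. For $x\in\dom(\sigma_\X)$, the arrow $\eta\coloneqq\psi(\varepsilon(x))$ satisfies \eqref{eq:compatible}, because $c_g(\eta)=c_{g\circ h}(\varepsilon(x))=g(h(x))$. So $(h,k)$ is compatible. Since $\psi^{-1}$ satisfies (iii) with $h^{-1}$ in place of $h$, the pair $(h^{-1},k^{-1})$ is compatible too. By Lemma~\ref{lem:criterion}, $k$ is a conjugacy.
\end{proof}

For the C*-algebraic part, we first recover the diagonal, as in \cite[Lemma~3.9]{ABCE}.

\begin{lemma} \label{lem:diagonal}
An element $a\in C^*(\G_\X)$ lies in $C_0(\X)$ if and only if $\gamma_t^{\X,g}(a)=a$ for all $t\in\R$ and $g\in C(\X,\R)$.
\end{lemma}

\begin{proof}
Cocycles vanish on units, so $C_0(\X)$ is fixed pointwise. Conversely, suppose that $a$ is fixed. If $a(\eta)\ne0$, then \eqref{eq:pointwise} gives $c_g(\eta)=0$ for all $g\in C(\X,\R)$, so $\eta$ is a unit by Lemma~\ref{lem:telescope}(a). Thus $j(a)=j(f)$ for $f\coloneqq j(a)|_\X\in C_0(\X)$, and $a=f$ because $j$ is injective.
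\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition} \label{prop:algebras}
For every conjugacy $k\colon\X\to\Y$, there is a $*$-isomorphism satisfying \textup{(4)(i)} with this $k$. Conditions \textup{(4)(i)} and \textup{(4)(ii)} are equivalent for every $*$-isomorphism $\varphi\colon C^*(\G_\X)\to C^*(\G_\Y)$.
\end{proposition}

\begin{proof}
Given a conjugacy $k$, the map $a\mapsto a\circ\psi_k^{-1}$ on $C_c(\G_\X)$ extends to a $*$-isomorphism $C^*(\G_\X)\to C^*(\G_\Y)$. It sends $f\in C_0(\X)$ to $f\circ k^{-1}$, and it satisfies (i) because $c_{g\circ k}=c_g\circ\psi_k$. Clearly (i) implies (ii).

Assume that $\varphi$ and $h$ satisfy (ii). As $g$ runs through $C(\Y,\R)$, the function $g\circ h$ runs through $C(\X,\R)$, so $\varphi(C_0(\X))=C_0(\Y)$ by Lemma~\ref{lem:diagonal}. Let $k\colon\X\to\Y$ be the homeomorphism that induces $\varphi|_{C_0(\X)}$. We claim that $(h,k)$ is compatible.

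Fix $x\in\dom(\sigma_\X)$. Choose an open neighbourhood $U\subseteq\dom(\sigma_\X)$ of $x$ on which $\sigma_\X$ is injective, and choose $v\in C_c(U)$ with $v(x)=1$. Define $a\in C_c(\G_\X)$ by $a(\varepsilon(z))\coloneqq v(z)$ for $z\in U$, and $a\coloneqq0$ off $\varepsilon(U)$. Put $b\coloneqq\varphi(a)$. Since $\sigma_\X|_U$ is injective, we have $aa^*=|v|^2$, and so $(bb^*)(k(x))=1$. By \eqref{eq:square}, there is an arrow
\[
\eta=(k(x),p,y)\in\G_\Y\qquad\text{with}\qquad b(\eta)\ne0.
\]

Let $f\in C_0(\X)$, $g\in C(\Y,\R)$, and $t\in\R$. The function $w\coloneqq v\,e^{it(g\circ h)}\,(\sigma_\X)^*(f)$ belongs to $C_c(U)$, and evaluating on $\varepsilon(U)$ shows that
\[
v\,\gamma_t^{\X,g\circ h}(a)\,f=w\,a.
\]
Applying $\varphi$ gives $\varphi(v)\,\gamma_t^{\Y,g}(b)\,\varphi(f)=\varphi(w)\,b$. We evaluate this at $\eta$ using \eqref{eq:pointwise}, and divide by $b(\eta)$, to obtain
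\[
e^{itc_g(\eta)}\,f(k^{-1}(y))=e^{itg(h(x))}\,f(\sigma_\X(x)).
\]
Taking $t=0$ and varying $f$ gives $y=k(\sigma_\X(x))$. Then taking $f$ with $f(\sigma_\X(x))=1$ and varying $t$ gives $c_g(\eta)=g(h(x))$. So $\eta$ satisfies \eqref{eq:compatible}, and the claim is proved.

The same argument for $\varphi^{-1}$ and $h^{-1}$ shows that $(h^{-1},k^{-1})$ is compatible. By Lemma~\ref{lem:criterion}, $k$ is a conjugacy and $h=k$ on $\dom(\sigma_\X)$. Since \eqref{eq:cocycle} involves only points of $\dom(\sigma_\X)$, we have $\gamma^{\X,g\circ h}=\gamma^{\X,g\circ k}$ for all $g\in C(\Y,\R)$, and (i) follows.
\end{proof}

The proof also gives the version with other coefficient groups described in \cite[Remark~3.2]{ABCE}. Following \cite[Definition~3.5]{ABCE}, call a locally compact group $\Gamma$ \emph{separating} for $\X$ if, whenever $F\subseteq\X$ is finite and $q\in\X\setminus F$, some $g\in C(\X,\Gamma)$ is trivial on $F$ and takes a value of infinite order at $q$. For abelian $\Gamma$ and $g\in C(\X,\Gamma)$, we define $c_g$ by \eqref{eq:cocycle}. For a character $\chi\in\widehat\Gamma$, we define $\gamma_\chi^{\X,g}$ as before, with $\chi\circ c_g$ in place of $e^{itc_g}$.

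\begin{corollary} \label{cor:separating}
Let $\Gamma$ be a locally compact abelian group that is separating for $\X$ and $\Y$. Then Theorem~\ref{thm:main} holds with $C(\Y,\Gamma)$ in place of $C(\Y,\R)$ and with $\chi\in\widehat\Gamma$ in place of $t\in\R$.
\end{corollary}

\begin{proof}
We first check Lemma~\ref{lem:telescope} for $\Gamma$-valued functions. Let $F$ be the finite set of points that occur in \eqref{eq:cocycle} for $\eta$, together with $z$ in case (b). Collecting terms gives integers $N(q)$ such that $c_g(\eta)=\sum_{q\in F}N(q)g(q)$, whether $g$ takes values in $\Gamma$ or in $\R$. For each $q\in F$, apply the hypothesis to a function $g\in C(\X,\Gamma)$ that is trivial on $F\setminus\{q\}$ and has infinite order at $q$. This gives $N=0$ in case (a) and $N=1_{\{z\}}$ in case (b). So the hypothesis holds for real-valued functions, and the lemma applies.

Now use $\Gamma$-valued functions from Definition~\ref{def:compatible} onwards. Replace the constant function $1$ by a constant of infinite order, $e^{it(\cdot)}$ by $\chi$, and $t=0$ by the trivial character. The proofs are otherwise unchanged, since $C(\Y,\Gamma)$ separates the points of $\Y$ and $\widehat\Gamma$ separates the points of $\Gamma$.
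\end{proof}

\begin{remark}
For statement (3), the group $\Gamma$ need not be abelian. In that case one reads the sums in \eqref{eq:cocycle} as ordered products, and the same proof applies because each test function maps $F$ into a cyclic subgroup.

The group $\Z$ is separating for every totally disconnected locally compact Hausdorff space, since such a space has a basis of compact open sets. Applying Corollary~\ref{cor:separating} with $\Gamma=\Z$ to boundary-path spaces therefore recovers the characterisation for directed graphs in \cite[Corollary~3.3]{ABCE}, and with it Matsumoto's result \cite[Theorem~1]{Matsumoto2022}.
\end{remark}

\end{document}
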